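\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[The Lee--Longton formula as an upper bound]{The Lee--Longton formula is an upper bound for the $M/G/c$ queue with decreasing failure rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean queueing time of the $M/G/c$ queue is usually estimated by multiplying its $M/M/c$ value by $(1+\sigma^2)/2$, where $\sigma^2$ is the squared coefficient of variation of the service time. We prove that this estimate is an upper bound, for every number of servers and every stable load, whenever the service time has a decreasing failure rate. The bound is attained for every $\sigma^2\ge1$, and we identify all cases of equality. This settles the two-moment upper bound conjectured by Gupta and Osogami for mixtures of exponentials. For decreasing failure rates, heavy tails included, it also proves the conjecture that Kingman's single-server bound holds for the $M/G/c$ queue. The proof inserts a trial distribution in the balance equations and determines the sign of the error from the state of the servers at the end of a virtual queueing time.
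\end{abstract}
\maketitle

\section{Introduction}

No tractable formula is known for the mean queueing time $\E[W]$ of the first-come first-served (FCFS) $M/G/c$ queue. The standard substitute is the formula of Lee and Longton \cite{LL},
\begin{equation}\label{eq:LL}
\E[W]\approx\frac{1+\sigma^2}{2}\,\E[W_M],
\end{equation}
where $W_M$ is the queueing time in the $M/M/c$ queue with the same arrival rate and mean service time. It has several heuristic derivations and refinements \cite{BCH,Hokstad,NR}. When it is used to choose the number of servers, the direction of its error matters. This is especially so for highly variable service times, which are often modelled by mixtures of exponentials, by gamma or Weibull laws with shape below one, or by Pareto laws of the second kind. All of these have a decreasing failure rate (DFR).

Our goal is to show that, for DFR service times, the right-hand side of \eqref{eq:LL} is an upper bound, and that it is the best bound in terms of two moments. We obtain it from a stronger statement: the stationary workload is dominated, in increasing convex order, by an explicit random sum.

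Comparison conjectures for the $M/G/c$ queue have a long history; see Whitt \cite{Whitt}. Gupta, Harchol-Balter, Dai and Zwart \cite{GHDZ} showed that two moments leave a wide range of values for $\E[W]$. Gupta and Osogami \cite{GO1,GO2} then considered mixtures of exponentials with prescribed moments. They found the extremal mixtures in light traffic and conjectured that these remain extremal at every load. For two moments the conjectured maximizer is an exponential law with an atom at zero, for which \eqref{eq:LL} is exact. Theorem~\ref{th:mean} proves that it is the maximizer, and does so in the larger DFR class.

A second line of work asks whether Kingman's bound \cite{Kingman} on the mean number $\E[L]$ of waiting customers holds uniformly in $c$; see Daley \cite{Daley}. For Poisson arrivals and utilization $\rho$ the question is whether
\begin{equation}\label{eq:Kingman}
\E[L]\le\frac{1+\rho^2\sigma^2}{2(1-\rho)} .
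\end{equation}
Seshadri \cite{Seshadri} obtained single-server comparisons for $\rho<1/c$, and for two servers under positive ageing assumptions. Li and Goldberg \cite{LG} proved a general bound of order $1/(1-\rho)$, with a constant of order $10^{21}$, and conjectured that Kingman's bound holds for every $M/G/c$ queue. Hong \cite{Hong} obtained $\E[L]\le R^{\max}/(1-\rho)$, where $R^{\max}$ is the largest mean residual service time in units of the mean, together with a refinement that adds corrections governed by $R^{\max}$ to Kingman's expression. The quantity $R^{\max}$ is infinite for heavy tails. Corollary~\ref{cor:Kingman} proves \eqref{eq:Kingman} for every DFR law. We do not settle \eqref{eq:Kingman} for arbitrary service times, nor the cases of the Gupta--Osogami conjecture with more than two moments.

One step of our proof resembles the state description of D'Auria, Adan, Bekker and Kulkarni \cite{DABK}, which builds on \cite{AHK}. To analyze an $M/M/c$ queue with delay-dependent service rates, they record the virtual queueing time and the rates of the servers at the \emph{future} instant at which that time expires. Lemma~\ref{lm:ahead} looks ahead to the same instant, with hazard functions rather than rates. In our setting the balance equations cannot be solved. However, at that instant the entering customer has the largest hazard function in service, and this fixes the sign of the error made by a trial solution.

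Three ideas come from earlier work. The trial solution is the product-form distribution of $c$-server processor sharing \cite[Section 3.3]{Kelly}. Coupling DFR lifetimes through their hazard rates is the technique of Brown \cite{Brown}. Finally, Lemma~\ref{lm:two} is in the spirit of results showing that parallel machines are best kept busy by serving the jobs with the lowest hazard rates first \cite{CCPW,Weber}. We prove all the comparisons that we use.

Section~\ref{sec:model} introduces the model and two descriptions of its state. Section~\ref{sec:balance} computes the error of the trial solution, and Section~\ref{sec:sign} determines its sign and derives the bounds. Sections~\ref{sec:cases} and \ref{sec:numerics} discuss special cases and numerical values. The longer proofs are collected in Appendix~\ref{app}.

\section{Model and state description}\label{sec:model}

Customers arrive in a Poisson stream of rate $\lambda$ and are served in order of arrival by $c$ identical servers. Their service times are independent copies of $S$, independent of the arrivals. We choose the time unit so that $\E[S]=1$, and assume that $\sigma^2=\operatorname{Var}S<\infty$ and $\rho=\lambda/c<1$. The DFR assumption is that
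\[
\bar F(x)=P(S>x)=\exp\Big(-\int_0^x h(y)\,dy\Big),\qquad x\ge0,
\]
with $h$ non-increasing on $(0,\infty)$. An atom at zero is added in Remark~\ref{rm:atom}.

Let $R$ have the equilibrium density $\bar F$, so that $\E[R]=(1+\sigma^2)/2$. Its hazard function $h_e$ is continuous and satisfies
\[
\frac1{h_e(x)}=\int_0^\infty\exp\Big(-\int_x^{x+y}h(u)\,du\Big)dy .
\]
The right-hand side is non-decreasing in $x$ and at least $1/h(x)$. Hence
\begin{equation}\label{eq:he}
h_e\text{ is non-increasing}\qquad\text{and}\qquad h_e\le h .
\end{equation}

Let $w_i(t)$ be the time server $i$ would need to become idle if arrivals stopped at time $t$. The virtual queueing time (VQT) is $W(t)=\min_i w_i(t)$, and the numbers $w_i(t)-W(t)$ describe the servers at time $t+W(t)$. The workload is $V(t)=\sum_i w_i(t)$. The sorted vector $w(t)$ is a Markov process: an arrival adds its service time to the smallest coordinate, and positive coordinates decrease at rate one. We use three standard facts.
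\begin{itemize}
\item[(F1)] From any initial distribution, $(W(t),V(t))$ converges in law to its stationary version $(W,V)$, and $W$ has the law of a customer's stationary queueing time \cite[Chapter XII]{Asmussen}.
\item[(F2)] $\E[V]=\lambda\E[W]+\lambda\E[R]$, which is Brumelle's formula \cite{Brumelle}.
\item[(F3)] If each initial coordinate, or a single service time, is changed by at most $\varepsilon$, then each sorted coordinate changes by at most $\varepsilon$ at all later times. Indeed, every step of the dynamics is non-expansive in the maximum norm.
\end{itemize}

We shall start the queue with customers whose service times are independent copies of $R$. For such a start there is a second description, in which service times are not revealed in advance. The \emph{configuration} lists, for each busy server and each position in the queue, the hazard function of the remaining service time of the customer there. For a waiting customer this is $h_e$ or $h$. After $u$ units of service it is $h_e(u+\cdot)$ or $h(u+\cdot)$. Given the past arrivals and completions, the remaining service times are independent with these hazard functions. Thus, for fixed arrival epochs, the configuration is a Markov process with finitely many jumps in a bounded interval.

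Hazard functions are always compared pointwise. We call a configuration \emph{ordered} if every hazard function in service is at most every hazard function in the queue, and the latter are non-decreasing from the head of the queue to its end. An ordered configuration stays ordered: by \eqref{eq:he} an arrival brings the largest possible hazard function, service lowers hazard functions, and customers enter service from the head of the queue.

\section{Trial distribution: balance equations}\label{sec:balance}

Let $N$ be the stationary number of customers in the $M/M/c$ queue with arrival rate $\lambda$ and service rate one, and let $p_n=P(N=n)$. Then
\begin{equation}\label{eq:mmc}
\lambda p_{n-1}=(n\wedge c)\,p_n,\qquad \E[W_M]=\frac{C}{c-\lambda},\qquad \E[N]=\lambda+\lambda\E[W_M],
\end{equation}
where $C=C(c,\lambda)=P(N\ge c)$ is Erlang's delay probability. Under the \emph{trial distribution}, $N$ customers are present at time $0$, with independent service times $R_1,\dots,R_N$ distributed as $R$. They are served in this order, ahead of all later arrivals. The initial workload is
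\[
V^*=R_1+\dots+R_N .
\]
We write $\E_n$ for expectation given $N=n$.

Fix a continuously differentiable convex function $\psi\ge0$ with $0\le\psi'\le1$, and put
\[
m(t)=\sum_{n\ge0}p_n\,\E_n[\psi(V(t))].
\]
If the trial distribution solved the balance equations, then $m$ would be constant. For an initial customer $i$, let $T_i$ be the first time after the start of its service at which its server becomes idle. Define
\[
d_{n,i}(t)=\E_n\big[\psi'(V(t))\,\ind_{\{T_i>t\}}\big],\qquad 1\le i\le n .
\]

\begin{theorem}\label{th:balance}
The function $m$ is Lipschitz, and for $t>0$ its right derivative is
\begin{equation}\label{eq:balance}
m'(t)=-\sum_{n>c}p_n\sum_{i=1}^{c}\big(d_{n,i}(t)-d_{n,n}(t)\big).
\end{equation}
\end{theorem}

\begin{proof}
We condition on a short initial interval and apply \eqref{eq:mmc}; the details are in the Appendix.
\end{proof}

The error in the balance equations therefore compares two servers: one that starts with customer $i\le c$, and the one that eventually takes the last customer in the queue.

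\section{Sign of the error in the balance equations}\label{sec:sign}

In Subsection~\ref{subs:two} we show that, of two busy servers, the one with the smaller hazard function is more likely to stay busy. The bounds follow in Subsection~\ref{subs:bounds}.

\subsection{Comparison of two servers}\label{subs:two}

Fix $t$ and the arrival epochs in $(0,t]$. If the configuration at time $s\le t$ is $\xi$, let
\[
\tau_i(s,\xi)=\E\big[\psi'(V(t))\,\ind_{\{\text{server $i$ is busy throughout }[s,t]\}}\big].
\]
In particular, $\tau_i(s,\xi)=0$ if server $i$ is idle in $\xi$. Write $\xi\succeq\xi'$ if
\begin{itemize}
\item every server that is busy in $\xi'$ is busy in $\xi$, with a hazard function that is no larger, and
\item every queue position that is occupied in $\xi'$ is occupied in $\xi$, with a hazard function that is no larger.
\end{itemize}

\begin{lemma}\label{lm:mono}
If $\xi$ and $\xi'$ are ordered and $\xi\succeq\xi'$, then $\tau_i(s,\xi)\ge\tau_i(s,\xi')$ for every server $i$.
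\end{lemma}

\begin{proof}
The two systems can be coupled server by server; see the Appendix.
\end{proof}

Lemma~\ref{lm:mono} compares the same server in two systems. What we need is a comparison of two servers in the same system. This is less direct, because the server that finishes first is also the one that receives the next customer. Put $\Delta=\tau_1-\tau_2$.

\begin{lemma}\label{lm:two}
Let $\xi$ be an ordered configuration in which servers $1$ and $2$ are busy, with hazard functions $g_1\le g_2$.
\begin{itemize}
\item[(a)] $\Delta(s,\xi)\ge0$.
\item[(b)] If a configuration $\xi'$ is obtained from $\xi$ by replacing $g_1$ with $g_1'$, where $g_1\le g_1'\le g_2$, then $\Delta(s,\xi)\ge\Delta(s,\xi')$.
\end{itemize}
\end{lemma}

\begin{proof}
The two parts are proved together, by induction on the number of customers, in the Appendix.
\end{proof}

To apply this to \eqref{eq:balance}, we look ahead to the end of the VQT.

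\begin{lemma}\label{lm:ahead}
For $i\le c<n$ and $t>0$ we have $d_{n,i}(t)\ge d_{n,n}(t)$.
\end{lemma}

\begin{proof}
Condition on the arrival epochs. Let $W^*$ be the VQT generated by customers $1,\dots,n-1$. It is the time at which customer $n$ enters service, and so it is a stopping time for the configuration. No server is idle on $[0,W^*]$.

If $W^*>t$, then both $T_i$ and $T_n$ exceed $t$. If customer $n$ goes to the server that started with customer $i$, then $T_i=T_n$. In the remaining case, consider the configuration at time $W^*$, which is ordered. The server of customer $n$ has hazard function $h_e$. The server that started with customer $i$ holds one of the initial customers, with hazard function $h_e(u+\cdot)\le h_e$ for some $u\ge0$. The strong Markov property and Lemma~\ref{lm:two}(a) give the result.
\end{proof}

\subsection{Bounds on the workload and the queueing time}\label{subs:bounds}

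\begin{theorem}\label{th:work}
For DFR service times, $\E[\varphi(V)]\le\E[\varphi(V^*)]$ for every non-decreasing convex function $\varphi$ on $[0,\infty)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:balance} and Lemma~\ref{lm:ahead}, $m$ is non-increasing. By (F1) and Fatou's lemma,
\begin{equation}\label{eq:fatou}
\E[\psi(V)]\le\lim_{t\to\infty}m(t)\le m(0)=\E[\psi(V^*)].
\end{equation}
Each function $v\mapsto(v-x)^+$ is a uniform limit of admissible functions $\psi$, and these functions generate the increasing convex order.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:mean}
For DFR service times, every $c\ge1$ and every $0<\lambda<c$,
\begin{equation}\label{eq:main}
\E[W]\le\frac{1+\sigma^2}{2}\,\E[W_M]=\frac{1+\sigma^2}{2}\,\frac{C(c,\lambda)}{c-\lambda}.
\end{equation}
Equality holds if and only if $c=1$ or $S$ is exponential.
\end{theorem}

\begin{proof}
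By (F2), Theorem~\ref{th:work} and \eqref{eq:mmc},
\[
\lambda\E[W]+\lambda\E[R]=\E[V]\le\E[R]\,\E[N]=\lambda\E[R]+\lambda\E[R]\,\E[W_M],
\]
which is \eqref{eq:main}. The cases of equality are treated in the Appendix.
\end{proof}

\begin{corollary}\label{cor:Kingman}
For DFR service times and every $c$,
\[
\E[L]\le\frac{\rho\,C\,(1+\sigma^2)}{2(1-\rho)}\le\frac{\rho^2(1+\sigma^2)}{2(1-\rho)}\le\frac{1+\rho^2\sigma^2}{2(1-\rho)} .
\]
Thus \eqref{eq:Kingman} holds, and $\E[W]$ is at most the mean queueing time of the $M/G/1$ queue with arrival rate $\lambda$ and service time $S/c$.
\end{corollary}

\begin{proof}
The first inequality is \eqref{eq:main} combined with Little's law. The second follows from $cC\le\E[N\wedge c]=\lambda$. Its right-hand side is the Pollaczek--Khinchine value of $\E[L]$ for the single-server queue.
\end{proof}

\begin{remark}\label{rm:atom}
In an arbitrary time unit, with offered load $a=\lambda\E[S]$, inequality \eqref{eq:main} reads
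\begin{equation}\label{eq:units}
\E[W]\le\frac{\E[S^2]}{2\E[S]}\,\frac{C(c,a)}{c-a}.
\end{equation}
The usual definition of DFR allows an atom at zero. Deleting the customers with zero service time leaves a Poisson stream, and changes neither the VQT process nor the right-hand side of \eqref{eq:units}. Hence \eqref{eq:units} also holds for these laws. For $c\ge2$ it is an equality exactly when $S$, given $S>0$, is exponential.
\end{remark}

\section{Special cases}\label{sec:cases}

\subsection{Mixtures of exponentials}

Suppose that class $j$ arrives at rate $\lambda_j$ and has exponential service times with rate $\mu_j$, and that all classes share one FCFS queue. A mixture of exponentials is DFR. With $a=\sum_j\lambda_j/\mu_j<c$, inequality \eqref{eq:units} becomes
\[
\E[W]\le\frac{C(c,a)}{a\,(c-a)}\sum_j\frac{\lambda_j}{\mu_j^2}.
\]

Now fix $\sigma^2\ge1$ and let $q=2/(1+\sigma^2)$. Let $S$ be zero with probability $1-q$, and exponential with mean $1/q$ otherwise. This law has mean one and variance $\sigma^2$, and by Remark~\ref{rm:atom} it attains the bound. For $c\ge2$ it is therefore, at every stable load, the unique maximizer of $\E[W]$ among DFR laws with these two moments.

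\subsection{Deterministic service}

Some assumption on the shape of the service time distribution is necessary. For deterministic service, the ratio of $\E[W]$ to the right-hand side of \eqref{eq:LL} tends to $2c/(c+1)$ in light traffic \cite{BCH}, and this exceeds one for $c\ge2$. Adding an atom at zero produces any value of $\sigma^2$ without changing the ratio. So the DFR assumption in Theorem~\ref{th:mean} cannot be replaced by a condition on $\sigma^2$.

\section{Numerical insights}\label{sec:numerics}

Let $S$ be exponential with mean $5/9$ with probability $0.9$, and exponential with mean $5$ otherwise. Then $\E[S]=1$, $(1+\sigma^2)/2=25/9$ and $R^{\max}=5$. The table shows upper bounds on $\E[L]$ for $\rho=0.8$.
\[
\begin{array}{r|c|ccc}
c& C(c,\lambda)& R^{\max}/(1-\rho)& \text{Kingman \eqref{eq:Kingman}}& \text{Theorem~\ref{th:mean}}\\ \hline
1&0.800&25&9.79&8.89\\
2&0.711&25&9.79&7.90\\
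10&0.409&25&9.79&4.55\\
100&0.020&25&9.79&0.22
\end{array}
\]
Only the last column reflects economies of scale. At fixed $\rho$ it decays exponentially in $c$, as Erlang's delay probability does. In practical terms, a number of servers chosen by \eqref{eq:LL} to meet a target for the mean queueing time does meet that target for every DFR law with the given two moments.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{th:balance}]
Work leaves at rate at most $c$ and arrives at mean rate $\lambda$. Hence
\begin{equation}\label{eq:lip}
\big|\E_n[\psi(V(t+\varepsilon))]-\E_n[\psi(V(t))]\big|\le(c+\lambda)\varepsilon
\end{equation}
for every $n$. Since $\E[V^*]<\infty$, the function $m$ is finite and Lipschitz.

Fix $t>0$. Let $V(t;r)$ be the workload at time $t$ when the initial customers have service times $r=(r_1,\dots,r_n)$, and put $H(r)=\E[\psi(V(t;r))]$. For a fixed input, $V(t;r)$ equals $\sum_i r_i$, plus the work arriving in $(0,t]$, minus the total busy time of the servers in $[0,t]$.

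Take $r=(R_1,\dots,R_n)$. All service times have densities, so almost surely the arrival and completion epochs are distinct and differ from $t$. A small change of $r$ then preserves the order of the events in $[0,t]$. Increasing $r_i$ by $\varepsilon$ postpones by $\varepsilon$ the completions on the server of customer $i$, from its own completion up to $T_i$, and moves no other event. The busy time in $[0,t]$ grows by $\varepsilon$ if $T_i<t$, and is unchanged otherwise. Thus $V(t;\cdot)$ is almost surely affine near $(R_1,\dots,R_n)$, with
\begin{equation}\label{eq:deriv}
\frac{\partial V(t;r)}{\partial r_i}=\ind_{\{T_i>t\}} .
\end{equation}

For a Lipschitz function $f$ we have
\[
\E[f'(R)]=\int_0^\infty f'(y)\bar F(y)\,dy=\E[f(S)]-f(0).
\]
Apply this, conditionally on the input and on $R_1,\dots,R_{n-1}$, to $f(y)=\psi(V(t;R_1,\dots,R_{n-1},y))$, which is Lipschitz by (F3). A customer with zero service time has no effect, so \eqref{eq:deriv} gives
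\begin{equation}\label{eq:last}
d_{n,n}(t)=\E\big[H(R_1,\dots,R_{n-1},S)-H(R_1,\dots,R_{n-1})\big].
\end{equation}

We now compute $\E_n[\psi(V(t+\varepsilon))]-\E_n[\psi(V(t))]$ by the Markov property at time $\varepsilon$. If there is no arrival in $[0,\varepsilon]$ and $\varepsilon<\min_iR_i$, then the first $n\wedge c$ service times have each been reduced by $\varepsilon$. By \eqref{eq:deriv}, (F3) and dominated convergence, the event of no arrival contributes $-\varepsilon\sum_{i\le n\wedge c}d_{n,i}(t)+o(\varepsilon)$. If there is one arrival, the state at time $\varepsilon$ is within $\varepsilon$ of the state generated by $(R_1,\dots,R_n,S)$. By \eqref{eq:last} this event contributes $\lambda\varepsilon\,d_{n+1,n+1}(t)+o(\varepsilon)$. By (F3), two or more arrivals contribute $O(\varepsilon^2)$.

The bound \eqref{eq:lip} allows us to differentiate the series for $m$ term by term. Using \eqref{eq:mmc}, we obtain
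\[
m'(t)=\sum_{n\ge0}p_n\Big(\lambda d_{n+1,n+1}(t)-\sum_{i\le n\wedge c}d_{n,i}(t)\Big)
=\sum_{n\ge1}p_n\sum_{i\le n\wedge c}\big(d_{n,n}(t)-d_{n,i}(t)\big).
\]
For $n\le c$ all initial customers start service at time $0$, so $d_{n,i}(t)=d_{n,n}(t)$ by symmetry. This leaves \eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:mono}]
Run the two systems, unprimed and primed, with the same arrival epochs. Suppose that a server is busy in both, with current hazard rates $g\le g'$. Let it complete service in both systems at rate $g$, and in the primed system alone at rate $g'-g$. A server that is busy only in the unprimed system completes at its own rate.

If an arrival finds an idle server in the unprimed system, that server is idle in the primed system too, and we use it in both. The choice among idle servers does not affect $\tau_i$, since it only permutes the labels of servers that have already been idle.

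Both configurations stay ordered, and the passage of time preserves $\succeq$. We check that the four types of event preserve it as well.
\begin{itemize}
\item \emph{Completion in both systems.} If the primed queue is non-empty, the two heads enter service and both queues advance by one position. Otherwise the primed server becomes idle and the primed queue stays empty.
\item \emph{Completion in the primed system alone.} The server becomes idle or takes the head of the primed queue. Since the primed configuration is ordered, the new hazard function is at least the one it replaces. For the same reason, advancing the primed queue can only increase the hazard function at each occupied position.
\item \emph{Completion in the unprimed system alone.} The server is idle in the primed system, so the primed queue is empty and there is nothing to check.
\item \emph{Arrival.} The new customer has the largest possible hazard function $h$. The server or queue position that it takes in the primed system is occupied in the unprimed system after the arrival.
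\end{itemize}

Hence the relation $\succeq$ holds throughout $[s,t]$. If server $i$ is busy throughout this interval in the primed system, then so it is in the unprimed system.

Finally, let $\chi(\zeta)\ge0$ be the conditional mean of $\psi'(V(t))$ when the configuration at time $t$ is $\zeta$. A smaller hazard function gives a stochastically larger remaining service time, and $\psi'$ is non-decreasing. So $\zeta\succeq\zeta'$ implies $\chi(\zeta)\ge\chi(\zeta')$. Since $\tau_i$ is the mean of $\chi$ at the final configuration times the indicator that server $i$ stayed busy, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:two}]
Let $k$ be the number of customers present at time $s$ plus the number arriving in $(s,t]$. Assume that (a) and (b) hold, at all starting times, for fewer than $k$ customers. For $k=2$ this assumption is empty.

\emph{Part (a).} Consider the first completion at server $1$ or $2$. Until it occurs, the rest of the system evolves as if these two servers were blocked, independently of their remaining service times. If it occurs after $t$, the contribution to $\Delta$ is zero. It occurs at server $j$ at time $s+u$ with density $G(u)g_j(u)$, where
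\[
G(u)=\exp\Big(-\int_0^u\big(g_1(y)+g_2(y)\big)dy\Big).
\]

Given the evolution of the rest of the system, let $\xi^1_u$ be the configuration just after a completion at server $2$ at time $s+u$. Let $\xi^2_u$ be the configuration just after a completion at server $1$ at that time, with the labels $1$ and $2$ then interchanged. The interchange reverses the sign of $\Delta$, so
\begin{equation}\label{eq:Delta}
\Delta(s,\xi)=\E\int_0^{t-s}G(u)\Big[g_2(u)\,\Delta(s+u,\xi^1_u)-g_1(u)\,\Delta(s+u,\xi^2_u)\Big]du .
\end{equation}
The configurations $\xi^1_u$ and $\xi^2_u$ are ordered and involve fewer than $k$ customers. They differ only at server $1$, where their hazard functions are $g_1(u+\cdot)\le g_2(u+\cdot)$. We claim that
\begin{equation}\label{eq:chain}
\Delta(s+u,\xi^1_u)\ge\Delta(s+u,\xi^2_u)\ge0 .
\end{equation}
If server $2$ is idle in these configurations, then $\Delta=\tau_1$ and \eqref{eq:chain} follows from Lemma~\ref{lm:mono}. Otherwise server $2$ holds the former head of the queue, whose hazard function is at least $g_2(u+\cdot)$. Then \eqref{eq:chain} follows from the induction hypotheses (b) and (a). Since $g_2\ge g_1$, the integrand in \eqref{eq:Delta} is non-negative. This proves (a) for $k$ customers.

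\emph{Part (b).} The configuration $\xi'$ is ordered because $g_1'\le g_2$. Couple the two systems as in the proof of Lemma~\ref{lm:mono}. Stop at the first instant $\theta$ at which server $1$ completes service in either system, or server $2$ becomes idle, or time $t$ is reached.

Before $\theta$, the configurations differ only in the hazard function at server $1$. In both of them the hazard function at server $2$ is at least that at server $1$, because this holds initially and any new customer at server $2$ comes from the queue of an ordered configuration. Both servers are busy on $[s,\theta)$. By the strong Markov property it is therefore enough to show that $\Delta(\theta,\xi_\theta)\ge\Delta(\theta,\xi'_\theta)$, where $\xi_\theta$ and $\xi'_\theta$ are the configurations just after $\theta$. There are four cases.
\begin{itemize}
\item If $\theta=t$, both values are zero.
\item If server $1$ completes in both systems, the configurations become identical.
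\item If server $2$ becomes idle, then $\Delta=\tau_1$ in both systems and Lemma~\ref{lm:mono} applies.
\item Suppose that server $1$ completes in the primed system alone. Then $\Delta(\theta,\xi_\theta)\ge0$ by (a), which is now available for up to $k$ customers. In the primed system, server $1$ either becomes idle or takes a customer whose hazard function is at least that at server $2$. In the first case $\Delta(\theta,\xi'_\theta)=-\tau_2(\theta,\xi'_\theta)\le0$. In the second case $\Delta(\theta,\xi'_\theta)\le0$ by (a) with the labels interchanged.
\end{itemize}
This proves (b) for $k$ customers and completes the induction.
\end{proof}

\begin{proof}[Proof of the cases of equality in Theorem~\ref{th:mean}]
For exponential service, equality is immediate. For $c=1$ it is the Pollaczek--Khinchine formula.

Suppose that $c\ge2$ and that $S$ is not exponential. Then $h_e$ is not constant, so $h_e(u_0)<h_e(0)$ for some $u_0>0$. By continuity and monotonicity of $h_e$, for every $x>0$,
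\begin{equation}\label{eq:strict}
\int_0^{u_0}\big(h_e(u)-h_e(u+x)\big)du=\int_0^{x}\big(h_e(u)-h_e(u+u_0)\big)du>0 .
\end{equation}

Take $\psi(v)=v$, $n=c+1$ and $t>u_0$, and let $W^*$ be as in the proof of Lemma~\ref{lm:ahead}. With positive probability there is no arrival in $(0,t]$, we have $0<W^*<t-u_0$, and customer $c+1$ replaces customer $2$. On this event apply \eqref{eq:Delta} at $s=W^*$, with $g_1=h_e(W^*+\cdot)$ and $g_2=h_e$. The queue is empty, so by \eqref{eq:chain} the integrand is at least
\[
G(u)\,\big(g_2(u)-g_1(u)\big)\,\tau_1(s+u,\xi^1_u).
\]
The last factor is positive, since the customer at server $1$ may remain in service until $t$. By \eqref{eq:strict}, $\Delta>0$ on this event.

All other contributions in Lemma~\ref{lm:ahead} are non-negative, so $d_{c+1,1}(t)>d_{c+1,c+1}(t)$. Thus $m'(t)<0$ for every $t>u_0$. By \eqref{eq:fatou} we get $\E[V]<\E[V^*]$, and \eqref{eq:main} is strict.
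\end{proof}

\end{document}
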